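\documentclass[12pt]{article}
\usepackage{amsmath}
\title{A Picard type theorem via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eremenko's theorem on entire curves omitting
$2n+1$ divisors. It consists of the pigeonhole principle, Parseval's
identity and one differentiation, and involves no rescaling and no
normal families. The same computation in a disc gives the existence of
Julia directions.
\end{abstract}

Fix a projective variety $M\subset{\bf P}^m$. Following \cite{E}, we use
the word {\em divisor} for a hyperplane section of $M$. All norms below
are Euclidean.
\vspace{.1in}

\noindent
{\bf Theorem 1} (Eremenko \cite{E}). {\em Suppose that $2n+1$ divisors are
given, and that no point of $M$ lies on more than $n$ of them. If a
holomorphic map $f:{\bf C}\to M$ omits all these divisors, then $f$ is
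constant.}
\vspace{.1in}

\noindent
{\em Remark.} The proof uses only that $M$ is a closed subset of
${\bf P}^m$, which is the setting of \cite{E99}. Hypersurfaces reduce to
hyperplanes if one raises their equations to a common degree and applies
the Veronese embedding. In particular we have the following.
\vspace{.1in}

\noindent
{\bf Corollary.} {\em If no point of ${\bf P}^n$ lies on more than $n$ of
$2n+1$ given hypersurfaces, then the complement of their union contains no
non-constant entire curve.}
\vspace{.1in}

\noindent
Green \cite{G} and Babets \cite{B} derived from Borel's theorem results
which contain the Corollary. The proof of Theorem 1 in \cite{E} follows the
method of Eremenko and Sodin \cite{ES}. It needs Rickman's covering lemma,
a compactness theorem for subharmonic functions and the uniqueness theorem
for harmonic functions. The simplest earlier argument known to me is that
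of Berteloot and Duval \cite{BD}, which extends Ros's proof of Picard's
theorem \cite{Ros}; see \cite[Section 1]{D}, and \cite{TJ} for a recent
version in dimension one. It also applies to Theorem 1. One extracts roots
of increasing order, reparametrizes by Brody's lemma, obtains a limit curve
in a polyhedron by Ascoli's theorem, and rules out this curve by analytic
continuation and Liouville's theorem. The proof below works with the given
curve, on circles centered at the origin. No selection of discs, limit
curve or uniqueness theorem is needed.

Some of the ideas are borrowed. The passage to harmonic functions in the
first paragraph of the proof comes from \cite{E,ES}. We then show, in
effect, that a non-constant harmonic map ${\bf C}\to{\bf R}^q$ takes pairs
of large and almost opposite values. The closest statement that I know is
due to Llorente \cite{Ll}: the range of a non-constant harmonic map
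${\bf C}\to{\bf R}^2$ has two opposite asymptotic directions. His proof
uses the lemma of Lewis \cite{L} and rescaling. Our rotation of the
variable is suggested by Wiman--Valiron theory \cite{H}, and the estimate
which justifies it is a form of Rosenbloom's comparison of the variance and
the mean of the index in a power series \cite{R}. None of these results is
assumed.
\vspace{.1in}

{\sl Proof of Theorem 1.} Put $q=2n+1$. Write the divisors as $P_j=0$, with
linear forms $P_j$ such that $|P_j(x)|\le\|x\|$. Lift $f$ to a holomorphic
map $F:{\bf C}\to{\bf C}^{m+1}\setminus\{0\}$, and set
$$u=\log\|F\|,\qquad u_j=\log|P_j\circ F|,\qquad U=(u_1,\ldots,u_q).$$
The $u_j$ are harmonic, and $u_j\le u$. For each set $I$ of $n+1$ indices,
the function $\max_{j\in I}|P_j(x)|/\|x\|$ is continuous and positive on
the compact set $M$, so all these functions are at least $e^{-C}$ for some
$C>0$. Hence at any point the inequality $u_j<u-C$ holds for at most $n$
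indices. Two points exclude at most $2n$ indices, and therefore
\vspace{.1in}

\noindent
(*) {\em for any two points $z,w$ there is an index $j$ such that
$u_j\ge u-C$ both at $z$ and at $w$.}
\vspace{.1in}

Dividing $F$ by a $q$-th root of the zero-free function
$\prod_j(P_j\circ F)$, we may assume that $\sum u_j=0$. Then $u\ge0$.
A vector $x\in{\bf R}^q$ with zero sum satisfies
\begin{equation}\label{zero}
\|x\|\le q\max_j x_j,
\end{equation}
because with $h=\max x_j$ we have
$\|x\|^2\le\sum(h-x_j)^2\le(\sum(h-x_j))^2=q^2h^2$. Taking $j$ from (*), we
get
$$\|U(z)\|/q\le u(z)+u(w)\le u_j(z)+u_j(w)+2C,$$
and so, for all $z$ and $w$,
\begin{equation}\label{two}
\|U(z)\|^2\le 2q^2\|U(z)+U(w)\|^2+8q^2C^2.
\end{equation}

Expand $U(re^{i\varphi})=\sum_{k\in{\bf Z}}c_kr^{|k|}e^{ik\varphi}$, where
$c_k\in{\bf C}^q$. By Parseval's identity, the mean value of $\|U\|^2$ on
the circle $|z|^2=e^t$ is
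$$S(t)=\sum_{k\in{\bf Z}}\|c_k\|^2e^{|k|t}.$$
Let $s$ be real and $w=e^{i\pi s}z$. Passing from $U(z)$ to $U(z)+U(w)$
multiplies $c_k$ by $1+e^{i\pi ks}$, and
$$|1+e^{i\pi ks}|^2=|e^{i\pi|k|s}-e^{i\pi}|^2\le\pi^2(1-|k|s)^2.$$
Thus averaging (\ref{two}) over the circle gives
$$S\le2\pi^2q^2\,(S-2sS'+s^2S'')+8q^2C^2 .$$

Suppose that $U$ is not constant. Then $S'>0$, and on each circle we may
choose $s=s(t)=S(t)/S'(t)>0$. Since $s'=1-SS''/(S')^2$, the expression in
parentheses equals $-Ss'$. Consequently
\begin{equation}\label{ode}
s'(t)\le-\frac1{4\pi^2q^2}\qquad\mbox{whenever}\quad S(t)\ge16q^2C^2.
\end{equation}
But $S(t)\to\infty$ as $t\to+\infty$, so (\ref{ode}) makes $s(t)$ negative
for large $t$, a contradiction. Hence $U$ is constant. By (*) the function
$u$ is bounded above, and $F$ is constant by Liouville's theorem.
Theorem 1 is proved.
\vspace{.2in}

\noindent
{\bf The local form and Julia directions}. The second theorem of \cite{E}
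also follows from (\ref{ode}). Write $D(a,r)$ for the open disc with center
$a$ and radius $r$. For a holomorphic curve $f:{\bf C}\to M$ with a lift
$F$, let $\mu=(2\pi)^{-1}\Delta\log\|F\|$ be its Riesz measure. We say that
$\theta$ is a {\em Julia direction} of $f$ if the following holds for every
$\epsilon>0$, every $n$, and every finite system of divisors in which no
$n+1$ have a common point: at most $2n$ divisors of the system have only
finitely many preimages in the sector $|\arg z-\theta|<\epsilon$.
\vspace{.1in}

\noindent
{\bf Theorem 2} (Eremenko \cite{E}). {\em A curve $f$ has a Julia direction
whenever the numbers $\mu(\{2^l\le|z|\le2^{l+1}\})$, $l=1,2,\ldots$, are
unbounded.}
\vspace{.1in}

We need an estimate of Schottky type, which is proved in the Appendix.
Effective estimates of this kind were obtained earlier by Cherry and
Eremenko \cite{CE}, who made the potential-theoretic proof quantitative.
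\vspace{.1in}

\noindent
{\bf Lemma.} {\em For each $q\ge1$ there is $\rho_q\in(0,1]$ with the
following property. Let $u_1,\ldots,u_q$ be harmonic in $D(a,R)$, let
$u\ge\max_ju_j$ be a real function, and suppose that {\rm(*)} holds in this
disc with some $C>0$. Then there is an index $j$ such that
$u-u_j\le11qC$ throughout $D(a,\rho_qR)$.}
\vspace{.1in}

{\sl Proof of Theorem 2.} Fix an integer $k\ge2$. The annulus
$2^l\le|z|\le2^{l+1}$ is covered by finitely many discs $D(a,|a|/k^2)$
centered in it, and by dilation their number can be taken independent of
$l$. So there is a point $a_k$ with
$$|a_k|\ge k,\qquad\mu(D(a_k,r_k))\ge k,\qquad\mbox{where}\quad
r_k=|a_k|/k^2.$$
Put $B_k=D(a_k,kr_k)$, and let $e^{i\theta}$ be a limit point of the
sequence $a_k/|a_k|$. The discs $B_k$ tend to infinity, and every sector
$|\arg z-\theta|<\epsilon$ contains infinitely many of them.

Take any $q=2n+1$ divisors of which no $n+1$ have a common point. It is
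enough to show that $f(B_k)$ meets their union for all large $k$. Define
$u$, $u_j$ and $C$ as in the first paragraph of the proof of Theorem 1;
the constant $C$ depends only on $M$ and the forms $P_j$. Suppose that $f$
omits these divisors in $B_k$, where $k\ge3/\rho_q$. Then the Lemma applies
in $B_k$, and $0\le u-u_j\le11qC$ in $D(a_k,3r_k)$ for some $j$. The Riesz
measure of $u-u_j$ in this disc is $\mu$, so Jensen's formula gives
$$k\le\mu(D(a_k,r_k))\le\int_{r_k}^{er_k}\mu(D(a_k,r))\,\frac{dr}r\le11qC.$$
This fails for large $k$, which proves Theorem 2.
\vspace{.1in}

A classical example shows that $2n+1$ cannot be replaced by $2n$ in
Theorem 1, and that (\ref{two}) is what breaks down.
\vspace{.1in}

\noindent
{\bf Example.} Let $P_1,\ldots,P_{2n}$ define hyperplanes in general
position in ${\bf P}^n$. Choose non-zero vectors $x$ and $y$ annihilated by
the first $n$ and by the last $n$ forms, respectively. The non-constant
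curve with lift $F(z)=e^zx+e^{-z}y$ omits all $2n$ hyperplanes. Here $U$ is
unbounded, while $U(z)+U(-z)$ is constant.
\vspace{.2in}

\noindent
{\bf Appendix}. {\sl Proof of the Lemma.} We use induction on $q$, starting
with $\rho_1=1$. Let $q\ge2$. We may assume that the disc is $D(0,1)$.
Subtracting $q^{-1}\sum u_j$ from $u$ and from every $u_j$ changes neither
the hypothesis nor the conclusion, so we may also assume that $\sum u_j=0$,
and hence $u\ge0$. Define $U$, $c_k$ and $S$ as before, now for $t<0$. If
$U$ is not constant, the derivation of (\ref{ode}) remains valid for these
$t$.

Put $A=\|U(0)\|=\|c_0\|$ and $N=4\pi^2q^2$. We claim that
\begin{equation}\label{schottky}
S(-2N)\le16q^2(C+A)^2.
\end{equation}
Otherwise, at $t=-2N$ we have $S'\ge S-A^2>S/2$, so $U$ is not constant and
$s(-2N)<2$. Since $S$ increases, (\ref{ode}) gives $s'\le-1/N$ on
$[-2N,0)$. Then $s$ is negative near $0$, which is impossible.

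By (\ref{schottky}) we have $\|c_k\|\le4q(C+A)e^{N|k|}$. Therefore, for
$|z|<\delta=e^{-N}/(17q^2)$,
\begin{equation}\label{osc}
\|U(z)-U(0)\|\le8q(C+A)\sum_{k\ge1}(17q^2)^{-k}\le\frac{C+A}{2q}.
\end{equation}

If $A\le3qC$, then $\|U\|\le(3q+2)C$ in $D(0,\delta)$ by (\ref{osc}). As
$u\le\|U\|+C$ by (*), we obtain $u-u_1\le(6q+5)C\le11qC$ in this disc.

If $A>3qC$, apply (\ref{zero}) to $-U(0)$ to find $j$ with
$u_j(0)\le-A/q$. By (\ref{osc}),
$$u_j\le\frac{C-A}{2q}<-C\le u-C\qquad\mbox{in}\quad D(0,\delta).$$
So this index never occurs in (*) for points of $D(0,\delta)$. The other
$q-1$ functions thus satisfy the hypothesis of the Lemma in $D(0,\delta)$,
and the induction hypothesis applies to them. In both cases the conclusion
holds with $\rho_q=\delta\rho_{q-1}$.

\end{document}
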